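\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\scrR}{\mathscr{R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\SI}{\operatorname{SI}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\bfalpha}{\boldsymbol{\alpha}}
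\newcommand{\bfbeta}{\boldsymbol{\beta}}

\title[Symplectic instanton homology via holomorphic triangles]{Invariance and Naturality of Symplectic Instanton Homology via Holomorphic Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Symplectic instanton homology is the Lagrangian Floer homology of a Heegaard splitting, taken in the traceless $\SU(2)$-character variety of the thrice-punctured Heegaard surface. Horton's theorem says that it is a natural invariant of the underlying $3$-manifold. We give a short proof, over $\Z$, which uses neither quilted Floer homology nor a composition theorem for Lagrangian correspondences. Stabilization is handled by one count of ordinary holomorphic triangles, whose matrix is triangular. Naturality follows from the symmetry of this count, with no further analysis.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
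\tableofcontents

\section{Introduction}

Atiyah \cite{atiyah} proposed that Floer's instanton homology should be a Lagrangian Floer homology in the $\SU(2)$-character variety of a Heegaard surface. That variety is singular. Horton \cite{horton} removed the singularities by puncturing the surface three times and asking for traceless holonomy around the punctures.

His construction runs as follows. Let $Y$ be a closed, connected, oriented $3$-manifold. Fix a {\bf thick basepoint}, by which we mean a parametrized ball $B\subset Y$ containing a standard planar $\theta$-graph. Let $\calH$ be a Heegaard splitting whose surface meets $B$ in the equatorial disk, crossing each edge of the graph once. The punctured surface has a smooth traceless character variety, in which the two handlebodies determine Lagrangians $L_\alpha$ and $L_\beta$. The {\bf symplectic instanton homology} of the splitting is $\SI(\calH)=\HF(L_\alpha,L_\beta;\Z)$. In this article we reprove the main theorem of \cite{horton} (Theorem 1.1 there), including its naturality assertion.

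\begin{thm}\label{thm:main}
The groups $\SI(\calH)$ are finitely generated. For any two splittings of $Y$ there is an isomorphism $\Psi_{\calH,\calH'}\colon\SI(\calH)\to\SI(\calH')$ such that
\[
\Psi_{\calH,\calH}=\id,\qquad \Psi_{\calH',\calH''}\circ\Psi_{\calH,\calH'}=\Psi_{\calH,\calH''}.
\]
These isomorphisms commute with orientation-preserving diffeomorphisms that respect thick basepoints. They therefore define a specific abelian group $\SI(Y)$, whose isomorphism class depends only on $Y$.
\end{thm}

As in \cite{horton}, the thick basepoint is held fixed and omitted from the notation. We do not treat the twisted groups or the surgery exact triangle, which are separate results of that paper.

The essential point is stabilization. Horton, like Manolescu and Woodward \cite{manolescu-woodward} in their related theory, passes to quilted Floer homology and applies the geometric composition theorem. Wehrheim and Woodward \cite{ww-composition} proved that theorem by shrinking a strip and excluding figure-eight bubbles. Lekili and Lipyanskiy \cite{lekili-lipyanskiy} gave a second proof, stated mod $2$ and for minimal Maslov number at least $3$, by counting quilts with three patches and a Y-shaped end. (Our Lagrangians have minimal Maslov number $2$.) For naturality, Horton uses quilts and fibered Dehn twists to address the axioms of Juh\'asz, Thurston and Zemke \cite{jtz}. Cazassus \cite{cazassus} proved mod $2$ naturality of the Manolescu--Woodward groups, using both proofs of the composition theorem. Wuebben \cite{wuebben} recently obtained naturality of a third, torus-summed theory by comparing it with gauge theory.

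Our argument has two steps. First, let $M$ and $N$ be the character varieties before and after stabilization. Compressing the new $\alpha$-curves gives a Lagrangian $\Lambda\subset M^-\times N$. We count triangles with sides on
\[
L_\alpha\times L_{\alpha'},\qquad \Lambda,\qquad L_\beta\times L_{\beta'}.
\]
This maps one Floer complex directly to the other. Constant triangles give $\pm1$ on the diagonal and all others lower the action, so the map is an isomorphism. Second, the count makes sense when several handles are added at once, and it is equivariant. A symmetry of the added handles does nothing in $M$, so it must act trivially on Floer homology in $N$. This one observation proves both of the difficult naturality axioms. In particular, we never have to compute the composite of two stabilization maps.

Several ideas here are borrowed. Proving invertibility by an action filtration whose diagonal terms are constant curves is the method of \cite{lekili-lipyanskiy}, the work closest to Section~\ref{sec:triangles}. See also \cite{abbondandolo-schwarz}, and \cite[Remark 3.5.8]{wehrheim}, where that approach to composition is attributed to Schwarz. Indeed, the abstract isomorphism in Theorem~\ref{thm:triangle} is what two applications of the composition theorem would give. Wuebben \cite{wuebben} uses triangles of the same shape to define maps for four-dimensional $1$-handles, where both Lagrangians in $N$ lie in the compression locus. Abouzaid and Manolescu \cite{abouzaid-manolescu} study handleswaps through double stabilizations in their sheaf-theoretic setting. Fixing signs at the trivial representation is customary in instanton homology.

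We take as known the basic geometry of the character varieties, the foundations of monotone Floer theory (including clean intersections), and the topological theorem of \cite{jtz}, which is stated in Appendix~\ref{sec:moves}. No result of \cite{horton} is assumed.

\section{Symplectic Geometry of Traceless Character Varieties}

\subsection{Basic Properties}

Let $G=\SU(2)$, and let $\calO\subset G$ be the $2$-sphere of traceless matrices. A {\bf surface} will be compact, connected and oriented, with three boundary circles. For a surface $\Sigma$ of genus $g$, the representations of $\pi_1(\Sigma)$ that are traceless on the boundary form the space
\[
\widetilde\scrR(\Sigma)=\Big\{(A_i,B_i,U_j)\in G^{2g}\times\calO^3\ \Big|\ \prod_{i=1}^g[A_i,B_i]=U_1U_2U_3\Big\}.
\]
Three commuting traceless matrices have traceless product, so all these representations are irreducible. Hence the defining equation is regular, $\SO(3)$ acts freely by conjugation, and the {\bf traceless character variety} $\scrR(\Sigma)=\widetilde\scrR(\Sigma)/\SO(3)$ is a closed manifold of dimension $6g$. For $g=0$ it is a point.

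The Atiyah--Bott form $\omega(\xi,\eta)=\int_\Sigma\langle\xi\wedge\eta\rangle$ on $\scrR(\Sigma)$ is symplectic. It satisfies $[\omega]=\tau c_1$ for a constant $\tau>0$ independent of $g$ \cite[Theorem 4.2]{meinrenken-woodward}. By \cite{mehta-seshadri}, $\scrR(\Sigma)$ is a connected projective manifold on which $\omega$ is K\"ahler. It is thus Fano, and so simply connected \cite{debarre}. An orientation-preserving diffeomorphism of surfaces induces a symplectomorphism, which depends only on its isotopy class.

\subsection{Compressions}

Let $a_1,\dots,a_k$ be disjoint simple closed curves with connected complement in a surface $\Sigma'$, and let $\Sigma$ be obtained by surgery on them. Put
\[
C=\{[\rho]\in\scrR(\Sigma')\mid\rho(a_1)=\dots=\rho(a_k)=I\}.
\]
Restricting to the complement of the curves and extending over the new disks gives a map $\pi\colon C\to\scrR(\Sigma)$.

\begin{lem}\label{lem:compress}
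$C$ is a closed submanifold, $\pi$ is a fiber bundle with fiber $G^k$, and
\[
\omega|_C=\pi^*\omega,\qquad w_2(C)=(k+1)\,\pi^*w_2(\scrR(\Sigma)).
\]
\end{lem}

\begin{proof}
Let $g$ be the genus of $\Sigma$, and choose generators in which $A_{g+i}$ is the holonomy of $a_i$. Then $C=\widetilde\scrR(\Sigma)\times_{\SO(3)}G^k$, where the last factor records the $B_{g+i}$. This proves the first two claims.

Points of $C$ are flat connections on the compression body $W$ between $\Sigma$ and $\Sigma'$. Tangent vectors are represented by covariantly closed $1$-forms on $W$. We may take these to vanish near the three vertical annuli, since the conjugacy class of the holonomy is fixed there. Stokes' theorem gives $\int_{\Sigma'}\langle\xi\wedge\eta\rangle=\int_\Sigma\langle\xi\wedge\eta\rangle$, that is, $\omega|_C=\pi^*\omega$.

Finally, let $\ad=\widetilde\scrR(\Sigma)\times_{\SO(3)}\mathfrak{su}(2)$, an oriented bundle. Both $TG$ and $T\calO\oplus\R$ are equivariantly trivial with fiber $\mathfrak{su}(2)$. The defining equation and the quotient each remove one copy of $\ad$, so
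\[
T\scrR(\Sigma)\oplus\ad^{\oplus2}\oplus\R^3\cong\ad^{\oplus(2g+3)}.
\]
Thus $w_2(\scrR(\Sigma))=w_2(\ad)$. The last claim follows from $TC\cong\pi^*(T\scrR(\Sigma)\oplus\ad^{\oplus k})$.
\end{proof}

\section{Lagrangians from Heegaard Diagrams}

A {\bf diagram} $\calH=(\Sigma,\bfalpha,\bfbeta)$ is a surface of genus $g$ with two systems of $g$ disjoint simple closed curves, each system having connected complement. A splitting of $Y$ gives a diagram once we remove a neighborhood of the $\theta$-graph and choose attaching curves. Put
\[
L_\alpha=\{[\rho]\mid\rho(\alpha_i)=I\text{ for all }i\},\qquad L_\beta=\{[\rho]\mid\rho(\beta_i)=I\text{ for all }i\}.
\]
By Lemma~\ref{lem:compress} with $k=g$, these are Lagrangian copies of $G^g$ in $\scrR(\Sigma)$. In particular they are $2$-connected.

To form a {\bf $k$-fold stabilization} $\calH'=(\Sigma',\bfalpha',\bfbeta')$, take disjoint disks $D_1,\dots,D_k\subset\Sigma$ that miss the curves. Replace each $D_i$ by a one-holed torus $T_i$ carrying a new $\alpha$-curve $a_i$ and a new $\beta$-curve $b_i$, which meet transversely in one point. Compressing the $a_i$ or the $b_i$ gives bundles $\pi_a\colon C_a\to\scrR(\Sigma)$ and $\pi_b\colon C_b\to\scrR(\Sigma)$, and
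\begin{equation}\label{eq:preimage}
L_{\alpha'}=\pi_a^{-1}(L_\alpha),\qquad L_{\beta'}=\pi_b^{-1}(L_\beta).
\end{equation}
The following definition collects what we will use about this situation.

\begin{defn}
Let $L,K\subset M$ and $L',K'\subset N$ be Lagrangians, with $\dim N=\dim M+6k$. A {\bf reduction} from $(N,L',K')$ to $(M,L,K)$ is a closed submanifold $C\subset N$ together with a bundle $\pi\colon C\to M$ with fiber $G^k$, such that
\begin{itemize}
\item[(i)] $\omega_N|_C=\pi^*\omega_M$ and $w_2(C)=(k+1)\pi^*w_2(M)$;
\item[(ii)] $L'=\pi^{-1}(L)$;
\item[(iii)] $K'$ is transverse to $C$, and $\pi$ maps $K'\cap C$ diffeomorphically onto $K$.
\end{itemize}
\end{defn}

Counting dimensions in (i) gives $TC^\omega=\ker d\pi$. By (ii) and (iii), each $x\in L\cap K$ has a unique lift $x'\in L'\cap K'$, every point of $L'\cap K'$ arises in this way, and $x'$ is a transverse intersection if $x$ is.

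\begin{lem}\label{lem:reduction}
$(C_a,\pi_a)$ is a reduction from $(\scrR(\Sigma'),L_{\alpha'},L_{\beta'})$ to $(\scrR(\Sigma),L_\alpha,L_\beta)$.
\end{lem}

\begin{proof}
Only (iii) remains to be checked. Use the holonomies of the $a_i$ and of the $b_i$ as the last two groups of coordinates. Before dividing by conjugation, we have
\[
\widetilde C_a=\widetilde\scrR(\Sigma)\times\{I\}\times G^k,\qquad \widetilde L_{\beta'}=\widetilde L_\beta\times G^k\times\{I\}.
\]
These meet cleanly in $\widetilde L_\beta\times\{I\}\times\{I\}$. This has codimension $3k$ in $\widetilde L_{\beta'}$, which is also the codimension of $C_a$, so the intersection is transverse.
\end{proof}

\section{Symplectic Instanton Homology of a Diagram}

\subsection{The Definition}

Call $(M,L,K)$ a {\bf Floer triple} if $M$ is a closed, simply connected symplectic manifold with $[\omega]=\tau c_1$, and $L,K$ are closed $2$-connected Lagrangians with the same signed count of Maslov index $2$ disks through a generic point. For a generic Hamiltonian $H_t$ and almost complex structure $J_t$, the finitely many chords from $L$ to $K$ generate a complex $\CF(L,K)$. Its differential counts rigid Floer strips, which run from the input at $s=-\infty$ to the output at $s=+\infty$. The equality of disk counts gives $\partial^2=0$, and continuation maps canonically identify the homologies for different $(H,J)$ \cite{oh,fooo}.

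For any diagram, $(\scrR(\Sigma),L_\alpha,L_\beta)$ is a Floer triple. Indeed, some orientation-preserving diffeomorphism of $\Sigma$ takes $\bfalpha$ to $\bfbeta$, so the two Lagrangians have the same disk count.

\subsection{Gradings and Signs}\label{sec:caps}

The spin structures of $L$ and $K$ are unique, but their automorphisms act on Floer homology by a sign. To obtain a specific group, we fix a point $\rho\in L\cap K$, which need not be a transverse intersection.

A {\bf cap} of a chord $x$ is a smooth strip $p$ with boundary on $(L,K)$ that runs from $x$ to the constant path at $\rho$. Give it a Cauchy--Riemann operator equal to the linearized Floer operator near $-\infty$ and to $\dbar$ near $+\infty$. At $+\infty$ we use the weight $e^{\epsilon s}$, with $\epsilon>0$ small. Write $|p|$ for the index and $o(p)\cong\Z$ for the orientation group of the determinant line.

Up to homotopy, any two caps of $x$ differ by attaching a sphere $A$, which adds $2c_1(A)$ to the index. The complex orientation of the index of the sphere identifies the groups $o(p)$, consistently because $L$ and $K$ are spin. Call the resulting group $o(x)$, and set
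\[
\CF(L,K;\rho)=\bigoplus_x o(x),\qquad \deg x=|p|\bmod 2.
\]
A rigid strip $u$ from $x$ to $y$, oriented by translation, gives a map $o(x)\to o(y)$ through the gluing isomorphism $o(u\#p)\cong o(u)\otimes o(p)$.

This is the usual complex tensored with the dual orientation group of $\rho$, so it is isomorphic to the complex of \cite{horton}. It involves no choice of orientations or spin structures. Hence $\HF(L,K;\rho)$ is functorial for symplectomorphisms that respect $(L,K,\rho)$.

Let $Y^\theta$ be the exterior of the $\theta$-graph. For a diagram embedded in $Y^\theta$, van Kampen's theorem identifies $L_\alpha\cap L_\beta$ with the traceless character variety of $Y^\theta$. This has a unique point $\rho_0$ which is trivial outside $B$, and we take
\[
\SI(\calH)=\HF(L_\alpha,L_\beta;\rho_0).
\]

\section{Holomorphic Triangles for a Reduction}\label{sec:triangles}

All of the analysis in the proof goes into the next theorem.

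\begin{thm}\label{thm:triangle}
Let $(C,\pi)$ be a reduction between Floer triples $(N,L',K')$ and $(M,L,K)$, and let $\rho\in L\cap K$. There is a graded isomorphism
\[
\sigma\colon\HF(L,K;\rho)\longrightarrow\HF(L',K';\rho')
\]
that depends only on these data. It commutes with any pair of symplectomorphisms carrying one set of such data to another.
\end{thm}

\subsection{The Moduli Spaces}

In $X=M^-\times N$, consider the Lagrangians
\[
P=L\times L',\qquad \Lambda=\{(\pi(z),z)\mid z\in C\},\qquad Q=K\times K'.
\]
By (ii) and (iii), the intersections $Z_0=P\cap\Lambda\cong L'$ and $Z_1=\Lambda\cap Q\cong K$ are clean. All five of these manifolds are connected and simply connected.

Let $S$ be the half-strip $[0,\infty)\times[0,1]$ with its two corners removed; conformally it is a disk with three boundary punctures. Let $x$ be a chord in $M$ and $y$ a chord in $N$. A {\bf triangle} from $x$ to $y$ is a map $w\colon S\to X$ with
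\[
w(s,0)\in P,\qquad w(0,t)\in\Lambda,\qquad w(s,1)\in Q,\qquad \lim_{s\to\infty}w(s,\cdot)=(x,y),
\]
which converges at the corners to unconstrained points of $Z_0$ and $Z_1$. If we write $w(s,t)=(u(-s,t),v(s,t))$, then $u$ is a half-strip in $M$ starting at $x$, and $v$ is a half-strip in $N$ ending at $y$. Thus strips in $M$ can be attached before $w$, and strips in $N$ after it.

We impose Floer's equation $(dw-X_{\mathsf H})^{0,1}=0$, with a domain-dependent compatible almost complex structure and a Hamiltonian-valued $1$-form $\mathsf H$, as in \cite[Section 8]{seidel}. The component of $\mathsf H$ along each side vanishes on the corresponding Lagrangian. For large $s$, the data are the product $(-H,-J)\oplus(H',J')$ of regular Floer data on the factors. Near each corner, $\mathsf H=0$ and the almost complex structure is independent of the domain.

We use the standard theory at a clean corner \cite{fooo,schmaschke}. Solutions of finite energy converge exponentially there. With a small exponential weight, and the limit free to move in $Z_i$, the linearized operator is Fredholm. Gromov compactness holds, with holomorphic strips allowed to break off at the corner. For generic data all solutions are regular.

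\begin{lem}\label{lem:area}
The number $\area(w)-\frac\tau2\ind(w)$ is the same for all triangles from $x$ to $y$.
\end{lem}

\begin{proof}
The $Z_i$ are connected and $P,\Lambda,Q$ are simply connected, so two such triangles can be deformed to agree on the boundary. They then differ by a sphere $A$, which contributes $\tau c_1(A)$ to the area and $2c_1(A)$ to the index.
\end{proof}

\begin{lem}\label{lem:compact}
For regular data, solutions of index at most $1$ can degenerate only by breaking off Floer strips at $s=\infty$. The same holds for solutions of index at most $0$ in a regular one-parameter family.
\end{lem}

\begin{proof}
Lemma~\ref{lem:area} bounds the energy. A Gromov limit consists of a main triangle, some Floer strips at $s=\infty$, and further nonconstant components. The latter are spheres, disks, or strips with both ends in the same $Z_i$. Each of them can be closed up to a sphere by adding disks in $P$, $\Lambda$ or $Q$, so its area is a positive multiple of $\tau$.

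Suppose there is such a component. Discard all of them, and concatenate the main triangle with the Floer strips. We get a triangle from $x$ to $y$ whose area has dropped by at least $\tau$. By Lemma~\ref{lem:area} its index has dropped by at least $2$, so it is at most $-1$, or at most $-2$ in the family case. But regularity says that the Floer strips have nonnegative index, and that the main triangle has index at least $0$, or at least $-1$ in the family case. This is a contradiction.
\end{proof}

\subsection{Constant Triangles}

For $x\in L\cap K$, let $c_x$ be the constant triangle at $(x,x')$, and consider its operator $\dbar$ with no Hamiltonian term. At $s=\infty$ we give the $N$-component the weight $e^{\epsilon s}$ and the $M$-component the weight $e^{-\epsilon s}$. After reflecting the $M$-component, both agree with the weight in Section~\ref{sec:caps}. If $x$ is a transverse intersection, the weights make no difference.

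\begin{lem}\label{lem:constant}
This operator is invertible for every choice of almost complex structure as above.
\end{lem}

\begin{proof}
An element $\xi=(\xi_M,\xi_N)$ of the kernel is a holomorphic map to a symplectic vector space with linear Lagrangian boundary conditions. It converges exponentially at all three punctures. By Stokes' theorem it has zero area, so it is constant. Now $\xi_N=0$ because it decays, and $\xi_M=d\pi(\xi_N)=0$ by the boundary condition on $\Lambda$. The operator is therefore always injective. Since its index is constant, it suffices to prove surjectivity for one almost complex structure.

Work with tangent spaces at $x$ and $x'$. Let $V=\ker d\pi$, and let $V'$ be a complement of $TK'\cap TC$ in $TK'$. Both are isotropic, and $V'$ is complementary to $TC=V^\omega$, so $V\oplus V'$ is symplectic. Its symplectic complement $E$ lies in $TC$ and contains $TK'\cap TC$. Identifying $E$ with $TM$ by $d\pi$, we have
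\[
TN=TM\oplus(V\oplus V'),\quad TC=TM\oplus V,\quad TL'=TL\oplus V,\quad TK'=TK\oplus V'.
\]
For a constant complex structure that respects this splitting, the operator has two summands.

On $TM^-\oplus TM$, the boundary condition at $s=0$ is the diagonal. Reflecting the first factor gives $\dbar$ on the whole strip, with boundary conditions $(TL,TK)$ and weight $e^{\epsilon s}$. On $V\oplus V'$, the three boundary conditions are $V,V,V'$. Filling in the first corner gives $\dbar$ on a strip with transverse boundary conditions $(V,V')$. Both strip operators are translation invariant and invertible.

We can thus solve $\dbar\xi=\eta$ whenever $\eta$ has compact support in $S$. The solution is smooth at the corners we filled in, so it lies in the original function space. Such $\eta$ are dense and the range is closed, which proves surjectivity.
\end{proof}

\subsection{The Chain Map}

Let $\mathfrak b\in H^2(X;\Z/2)$ be the pullback of $(k+1)w_2(M)$. By (i) it restricts to $w_2(\Lambda)$, and it vanishes on the $2$-connected manifolds $P$ and $Q$. The three Lagrangians are thus relatively spin with background class $\mathfrak b$. The corners contribute no monodromy, as the $Z_i$ are simply connected. Consequently the determinant line over the space of triangles with given ends can be oriented so that attaching a sphere $A$, with its complex orientation in $X$, introduces the sign $(-1)^{\mathfrak b(A)}$ \cite[Chapter 8]{fooo}, \cite{ww-orientations}.

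Viewing a sphere in $M^-$ as a sphere in $M$ conjugates the complex structure on its index, which costs a further $(-1)^{c_1(A)}$. The rule therefore reads:
\begin{equation}\label{eq:sign}
\text{a sphere in $N$ introduces no sign, and a sphere $A$ in $M$ introduces }(-1)^{kc_1(A)}.
\end{equation}
Any two triangles with the same ends differ by spheres. Hence \eqref{eq:sign} determines the orientation up to one overall sign, and gives a canonical identification between the orientation groups of any two such triangles.

Let $w$ be a solution of index $0$ from $x$ to $y$, and choose caps $p$ of $x$ and $q$ of $y$. The operators of $w$ and of $c_\rho$ are invertible, and both $p\#c_\rho$ and $w\#q$ are triangles from $x$ to $\rho'$. So $|p|\equiv|q|\pmod 2$, and we have isomorphisms
\[
o(p)\cong o(p\#c_\rho)\cong o(w\#q)\cong o(q).
\]
Multiply their composite by $(-1)^{k\lfloor|p|/2\rfloor}$. By \eqref{eq:sign}, the resulting map $o(x)\to o(y)$ does not depend on $p$ or $q$. There are finitely many such $w$ by Lemma~\ref{lem:compact}, and summing over them defines
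\[
\sigma\colon\CF(L,K;\rho)\longrightarrow\CF(L',K';\rho').
\]

A Floer strip of index $1$ in $X$ has index $1$ in one factor and is stationary in the other. By Lemma~\ref{lem:compact} and gluing, the ends of the one-dimensional moduli spaces therefore give $\partial\sigma=\pm\sigma\partial$. The sign depends only on the degree, because the identifications above commute with gluing strips and $\lfloor n/2\rfloor-\lfloor(n-1)/2\rfloor$ depends only on the parity of $n$. So $\sigma$ induces a map on homology.

The parametrized half of Lemma~\ref{lem:compact} gives the usual homotopy between the maps defined by two choices of perturbation on $S$. Gluing continuation strips to the end of $S$ produces another such choice, so $\sigma$ also commutes with continuation maps. On homology, then, $\sigma$ depends only on the reduction and on $\rho$. Since symplectomorphisms transport all the choices and all the orientations, $\sigma$ is equivariant.

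\subsection{Triangularity}

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
It remains to show that the chain-level map $\sigma$ is bijective for one choice of data. Signs will play no role.

Choose $H_t$ whose flow satisfies $\phi_1(L)\pitchfork K$, and let $H'_t$ be any extension of $H_t\circ\pi$ to $N$. As $dH'_t$ vanishes on $TC^\omega$, its flow $\phi'_t$ preserves $C$ and covers $\phi_t$. The Hamiltonian $\widehat H_t=-H_t\oplus H'_t$ on $X$ vanishes on $\Lambda$, and its flow $\Phi_t=\phi_t\times\phi'_t$ preserves $\Lambda$.

Take $\chi\colon S\to[0,1]$ equal to $0$ on the side $t=0$ and near its corner, to $1$ on the side $t=1$ and near its corner, and to $t$ for large $s$. Set $\mathsf H=\widehat H_\chi\,d\chi$. The substitution $w=\Phi_\chi(\tilde w)$ removes the Hamiltonian term. It replaces $K$ and $K'$ by $\phi_1^{-1}(K)$ and $(\phi'_1)^{-1}(K')$, for which $(C,\pi)$ is still a reduction. We may therefore assume that $L\pitchfork K$ and that all Hamiltonians vanish.

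The generators are now the points $x\in L\cap K$ and their lifts $x'$. The constant solutions are exactly the $c_x$, and they are regular of index $0$ by Lemma~\ref{lem:constant}. A generic domain-dependent almost complex structure makes the nonconstant solutions regular too.

Define $\calA(x)=\area(u)-\frac\tau2\ind(u)$, where $u$ is any smooth strip in $M$ from $x$ to a fixed intersection point. By monotonicity this does not depend on $u$. Attaching a strip from $x$ to $y$ to the triangle $c_y$ shows that the constant in Lemma~\ref{lem:area}, for triangles from $x$ to $y'$, is $\calA(x)-\calA(y)$. A solution of index $0$ from $x$ to $y'$ therefore has area $\calA(x)-\calA(y)$. This area is positive unless the solution is constant. Hence
\[
\sigma(x)=\pm x'+\sum_{\calA(y)<\calA(x)}n_{xy}\,y'
\]
for some integers $n_{xy}$, and $\sigma$ is invertible over $\Z$.
\end{proof}

\section{Invariance and Naturality}

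\subsection{Isotopies, Handleslides and Stabilizations}

The Lagrangian $L_\alpha$ depends only on the normal subgroup of $\pi_1(\Sigma)$ generated by $\bfalpha$, and likewise for $L_\beta$. Isotopies and handleslides thus leave both unchanged. Diffeomorphisms of diagrams induce isomorphisms by Section~\ref{sec:caps}, and stabilizations do so by Lemma~\ref{lem:reduction} and Theorem~\ref{thm:triangle}. The Reidemeister--Singer theorem now gives the following.

\begin{cor}\label{cor:invariance}
The isomorphism class of the finitely generated group $\SI(\calH)$ depends only on $Y$.
\end{cor}

Here the thick basepoint does not matter, since any two are ambient isotopic.

\subsection{Symmetries of the New Handles}

Let $\calH'$ be a $k$-fold stabilization of $\calH$. Let $D\subset\Sigma$ be a disk containing $D_1,\dots,D_k$; it is allowed to meet the curves. Write $T\subset\Sigma'$ for the genus $k$ subsurface that replaces $D$.

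\begin{lem}\label{lem:symmetry}
Let $\psi$ be a diffeomorphism of $\Sigma'$ supported in $T$. Suppose it preserves the normal subgroup of $\pi_1(T)$ generated by the $a_i$, and also the one generated by the $b_i$. Then $\psi$ preserves $L_{\alpha'}$ and $L_{\beta'}$, fixes each $\rho'\in L_{\alpha'}\cap L_{\beta'}$, and acts as the identity on $\HF(L_{\alpha'},L_{\beta'};\rho')$.
\end{lem}

\begin{proof}
By hypothesis $\psi$ preserves $C_a$ and $C_b$. The map $\pi_1(\Sigma\setminus D)\to\pi_1(\Sigma)$ is onto, so $\pi_a$ and $\pi_b$ are determined by restriction to $\Sigma'\setminus T$, where $\psi$ is the identity. Thus $\pi_a\psi=\pi_a$ and $\pi_b\psi=\pi_b$. By \eqref{eq:preimage}, the pair $(\id,\psi)$ is an automorphism of the reduction $(C_a,\pi_a)$, and it fixes $\rho'$. Theorem~\ref{thm:triangle} gives $\psi_*\sigma=\sigma$, and $\sigma$ is surjective.
\end{proof}

\subsection{Naturality}

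\begin{proof}[Proof of Theorem~\ref{thm:main}]
An abstract diagram has no preferred intersection point, so we apply Theorem~\ref{thm:jtz} to
\[
F(\calH)=\bigoplus_{\rho\in L_\alpha\cap L_\beta}\HF(L_\alpha,L_\beta;\rho).
\]
We let $\alpha$- and $\beta$-equivalences act by the identity, diffeomorphisms by the induced symplectomorphisms, stabilizations by $\sigma$, and destabilizations by $\sigma^{-1}$.

Axioms (1) and (2a) are immediate. Axiom (3) holds because a diffeomorphism isotopic to the identity acts as the identity on $\scrR(\Sigma)$. Axiom (2c) is the equivariance of $\sigma$.

In (2b), the two stabilizations have the same Lagrangians and the same torus. Their new $\alpha$-curves bound disks in the same compression body, so they have algebraic intersection number zero. Being nonseparating curves in a one-holed torus, they are isotopic. The two reductions therefore coincide, and so do the two maps.

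For (4), the two handleslides act by the identity. They take place in a genus two subsurface $T$, so they do not change the two normal subgroups of $\pi_1(T)$. The diffeomorphism that closes the loop is thus covered by Lemma~\ref{lem:symmetry} with $k=2$, and it also acts by the identity.

For (2d), let $\calH_1$, $\calH_2$ and $\calH_{12}$ be the results of stabilizing in $D_1$, in $D_2$, and in both. We must compare the two composites
\[
F(\calH)\xrightarrow{\sigma_1}F(\calH_1)\xrightarrow{\sigma_{12}}F(\calH_{12}),\qquad
F(\calH)\xrightarrow{\sigma_2}F(\calH_2)\xrightarrow{\sigma_{21}}F(\calH_{12}).
\]
Choose a disk $D\supset D_1\cup D_2$, and a diffeomorphism $\psi_0$ of $\Sigma$, supported in $D$, which exchanges $D_1$ and $D_2$. It acts as the identity on $\scrR(\Sigma)$. Extend it from the complement of the two disks so that it exchanges $(T_1,a_1,b_1)$ and $(T_2,a_2,b_2)$. This gives diffeomorphisms $\psi_1\colon\Sigma_1\to\Sigma_2$ and $\psi\colon\Sigma_{12}\to\Sigma_{12}$. They may move the old curves, but by \eqref{eq:preimage} they carry the Lagrangians and reductions of the first composite to those of the second. Equivariance gives
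\[
\psi_*\sigma_{12}\sigma_1=\sigma_{21}(\psi_1)_*\sigma_1=\sigma_{21}\sigma_2(\psi_0)_*=\sigma_{21}\sigma_2.
\]
By Lemma~\ref{lem:symmetry}, $\psi_*=\id$. This proves (2d).

Theorem~\ref{thm:jtz} now provides isomorphisms $F(\calH)\to F(\calH')$ between diagrams embedded in $Y^\theta$, independent of the sequence of moves. For such diagrams the summands of $F$ are indexed by the traceless character variety of $Y^\theta$, and each allowed move induces the identity on this index set. For a stabilization, this is because $\pi_a$ is restriction to the part common to the two surfaces. Restricting to the summand $\rho_0$ gives $\Psi_{\calH,\calH'}$, and independence of the sequence gives the two identities.

A diffeomorphism respecting thick basepoints preserves $\rho_0$, takes sequences of moves to sequences of moves, and commutes with the map of each move. It therefore commutes with $\Psi$. The remaining assertions are Corollary~\ref{cor:invariance}.
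\end{proof}

\appendix

\section{Moves on Heegaard Diagrams}\label{sec:moves}

We state the theorem of Juh\'asz, Thurston and Zemke in the case that we use. Regard $Y^\theta$ as a balanced sutured manifold whose sutures are meridians of the three edges. Its positive and negative boundaries are pairs of pants, so its sutured Heegaard diagrams are diagrams in our sense. Curves are taken up to isotopy.

There are four kinds of {\bf move}: $\alpha$-equivalences and $\beta$-equivalences (sequences of isotopies and handleslides), one-fold stabilizations and their inverses, and orientation-preserving diffeomorphisms. A stabilization is taken together with its disk and torus.

A {\bf simple handleswap} is a particular loop $\calH_1\to\calH_2\to\calH_3\to\calH_1$ made of an $\alpha$-handleslide, a $\beta$-handleslide and a diffeomorphism \cite[Definition 2.31]{jtz}. We need only two of its features. The diagram $\calH_1$ is a two-fold stabilization, and all three moves are supported in a one-holed genus two subsurface that contains $T_1\cup T_2$ and misses the other curves.

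\begin{thm}[{\cite[Sections 2.3--2.5]{jtz}}]\label{thm:jtz}
Suppose that $F$ assigns an abelian group to each abstract diagram of $Y^\theta$ and an isomorphism to each move, subject to the following axioms.
\begin{itemize}
\item[(1)] $F$ is functorial on $\alpha$-equivalences, on $\beta$-equivalences, and on diffeomorphisms. A destabilization induces the inverse of the corresponding stabilization.
\item[(2)] $F$ commutes around the rectangles formed by
\begin{itemize}
\item[(a)] an $\alpha$-equivalence and a $\beta$-equivalence, or either of these and a diffeomorphism;
\item[(b)] an $\alpha$- or $\beta$-equivalence and a stabilization, with the same disk and torus on both sides;
\item[(c)] a stabilization and a diffeomorphism, where the two diffeomorphisms respect the disks and tori and agree away from them;
\item[(d)] two stabilizations in disjoint disks.
\end{itemize}
\item[(3)] A diffeomorphism from a diagram to itself that is isotopic to the identity of the surface induces the identity.
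\item[(4)] The composite around any simple handleswap is the identity.
\end{itemize}
Then any two diagrams embedded in $Y^\theta$ are joined by a sequence of moves through embedded diagrams, in which each diffeomorphism is isotopic to the identity in $Y^\theta$. The composite of $F$ along such a sequence depends only on its endpoints.
\end{thm}

\end{document}
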